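# An entropy bound for inverse photoemission in the t–J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster calculations suggest that most of the inverse photoemission (IPES) weight of the lightly doped $t$–$J$ model comes from processes that leave spin excitations behind. For one hole we prove this on the infinite square lattice, for every $J/t$, with the excitations at finite energy. The fraction of weight below $\omega$ is at most $\frac12e^{s(\omega)}$, where $s$ is the entropy per site of the undoped antiferromagnet. As $\omega\to0$ the fraction is at most $\frac14+\frac m2<\frac12$, where $m$ is the staggered magnetization. Both bounds extend to the dilute limit of ground states with finite hole density, up to the fraction of holes that cluster. At every doping, the mean IPES energy is at least the binding energy per site of the antiferromagnet.

---

An empty site has no spin. An unpolarized electron placed on it is therefore uncorrelated with its neighbours, however the hole was dressed, and it delivers an entropy $\ln2$ to the magnet. Landauer's principle [1] suggests that a cold magnet must be excited in order to absorb this entropy. If a site with excitation energy $\omega$ can hold $e^{s(\omega)}$ states, one expects at most a fraction $e^{s(\omega)}/2$ of the added electrons to enter below that energy. In this paper we turn this counting argument into a theorem.

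Eder and Ohta [2] studied one and two holes on 16- and 18-site clusters. They found a hole pocket at the Fermi energy and "shake-off" bands that carry most of the weight, and they assumed that the two stay separate in the infinite system. Kohno [3] argued that the shake-off bands are gapless. The pocket weight and the magnon continuum have been studied by Monte Carlo and spin-wave methods [4,5]. Spin selection rules send three quarters of the weight of a hole doublet into triplet final states (cf. [3]). This does not settle how much lies at finite energy, because in the Néel-ordered magnet [6] triplets extend down to zero energy. We know of no earlier rigorous bound of the kind given below.

On an $L\times L$ torus, with $L\ge4$ even and $N=L^2$, we take

$$
H=-t\sum_{\langle xy\rangle\sigma}(\hat c^\dagger_{x\sigma}\hat c_{y\sigma}+{\rm h.c.})+J\sum_{\langle xy\rangle}\left(\mathbf S_x\cdot\mathbf S_y-\tfrac14p_xp_y\right),\qquad J>0 .
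\tag{1}
$$

Here $\hat c^\dagger$ is the constrained electron operator and $p_x$ projects onto a hole. This is the standard model, up to a constant and a multiple of $N_h=\sum_xp_x$. Without holes it is the Heisenberg Hamiltonian $H_0$, with ground-state energy $E_0=Ne_L$. For a state with $n=\langle N_h\rangle>0$, the IPES spectrum and its normalized energy distribution are

$$
A_+(\mathbf k,\omega)=\sum_\sigma\langle\hat c_{\mathbf k\sigma}\,\delta(\omega-K)\,\hat c^\dagger_{\mathbf k\sigma}\rangle,\qquad
d\nu=\frac1{2n}\sum_{\mathbf k}A_+(\mathbf k,\omega)\,d\omega .
\tag{2}
$$

For one hole, $K=H_0-E_0$. At finite doping $\delta=n/N$, we let $K$ be $H-\mu N_h$ shifted to have lowest eigenvalue zero, and we use any translation-invariant ground state $\rho$ of $K$. We write $W(\omega)=\nu([0,\omega])$ and $G(\tau)=\int e^{-\tau\omega}d\nu$.

The bounds involve only the undoped magnet. Define

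$$
z_L(\tau)=\big[{\rm Tr}\,e^{-\tau(H_0-E_0)}\big]^{1/N},\qquad s_L(\omega)=\inf_{\tau>0}\,[\tau\omega+\ln z_L(\tau)] .
\tag{3}
$$

Let $\varphi_L(b)$ be the ground-state energy gained per site in a staggered field $b$. This function is even and convex. We drop the index $L$ for thermodynamic limits and write $e_0=\lim e_L$. Then $s(\omega)$ is the entropy per site at energy $e_0+\omega$, for $0<\omega<|e_0|$, and $m=\varphi'(0^+)$ is the spontaneous staggered magnetization. We prove the following four statements for every $t$.

**(A)** For every $L$ and every one-hole state,

$$
G(\tau)\le\tfrac12z_L(\tau),\qquad W(\omega)\le\tfrac12e^{s_L(\omega)} .
\tag{4}
$$

**(B)** Uniformly in the one-hole state,

$$
\lim_{\omega\to0}\ \limsup_{L\to\infty}W(\omega)\le f\equiv\tfrac14+\tfrac m2<\tfrac12 .
\tag{5}
$$

In particular, on large lattices more than half of the weight lies above $c_0J$, where $c_0>0$ is an absolute constant.

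**(C)** Take any sequence of doped ground states with $\delta\to0$ and with $L\to\infty$ through powers of two. Let $\kappa$ be the expected fraction of holes that have another hole within distance $r$, taking first the upper limit along the sequence and then $r\to\infty$. Then

$$
\limsup G(\tau)\le\kappa+(1-\kappa)\frac{z(\tau)}2,\qquad
\lim_{\omega\to0}\limsup W(\omega)\le\kappa+(1-\kappa)f .
\tag{6}
$$

A dilute Fermi gas of holes, as in the pocket picture, has $\kappa=0$.

**(D)** In every doped ground state, at any doping,

$$
\int\omega\,d\nu\ge|e_L| .
\tag{7}
$$

We begin with the tool common to all four proofs, a form of the chessboard estimate [7,8]. Divide the torus into $N_c$ equal square cells, an even number in each direction. Give cell $c$ a finite-dimensional Hilbert space, a Hamiltonian $h_c$, a nonzero projector $Q_c$, and Hermitian operators $\mathbf U_x,p_x$ at its boundary sites. Set

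$$
\mathcal H=\sum_ch_c+J{\sum}'\left(\mathbf U_x\cdot\mathbf U_y-\tfrac14p_xp_y\right),\qquad Q=\prod_cQ_c ,
$$

where the primed sum runs over bonds between cells. The mirror image of a cell is obtained by reflecting positions, complex conjugating all operators, and changing the sign of $\mathbf U$. Physically this is reflection combined with time reversal. A superscript $(c)$ denotes the system made by tiling the torus with successive mirror images of $c$. The estimate reads

$$
\|Qe^{-\tau\mathcal H}Q\|\le\prod_c\big\|Q^{(c)}e^{-\tau\mathcal H^{(c)}}Q^{(c)}\big\|^{1/N_c}.
\tag{8}
$$

To verify it, consider $Z={\rm Tr}(Qe^{-\tau\mathcal H})^r>0$ and halve the torus along cell boundaries. Each cut bond is a positive combination of terms $-X\otimes\overline{X'}$. Here $X$ acts on the left half, and $X'$ is the corresponding operator in the mirror image of the right half. Expand in the cut bonds. Every term is a trace over the left half times the complex conjugate of the corresponding trace over the mirrored right half. By the Schwarz inequality, $Z^2$ is at most the product of the values of $Z$ for the two symmetrized systems.

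Now maximize $Z/\prod_c(Z^{(c)})^{1/N_c}$ over all arrangements of the given cells and their mirror images. Symmetrizing a maximizer gives another maximizer. Repeated symmetrization produces a tiling by a single cell, for which the ratio is 1. Taking the $r$th root and letting $r\to\infty$ gives (8). For $Q=1$, (8) says that the lowest energy of $\mathcal H$ is at least the average of the lowest energies of the $\mathcal H^{(c)}$.

We need three consequences of (8) for single-site cells. First choose $\mathbf U_x=g_x\mathbf S_x$, and allow fields $\mathbf b_x$ on sites with $g_x=1$. Mirroring turns a local field into a staggered one. With $H_g=J\sum_{\langle xy\rangle}g_xg_y\,\mathbf S_x\cdot\mathbf S_y$, we obtain

$$
H_g+\sum_x\mathbf b_x\cdot\mathbf S_x\ge e_L\sum_xg_x^2-\sum_x\varphi_L(|\mathbf b_x|).
\tag{9}
$$

Next attach an auxiliary spin-$\frac12$, $\mathbf R_x$, to site $x$, and let $P_x=\frac14-\mathbf S_x\cdot\mathbf R_x$ be the singlet projector. For any $X$ that does not act on $\mathbf R_x$,

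$$
P_xXP_x=P_x\,\tfrac12{\rm Tr}_xX .
$$

The choice $Q_x=P_x$ tiles to $Q^{(x)}=\prod_yP_y$, which traces out every spin and gives the norm $2^{-N}{\rm Tr}\,e^{-\tau H_0}$. The choice $h_x=-\lambda P_x$ tiles to $H_0-\lambda\sum_yP_y$, whose lowest energy we write as $E_0-N\gamma_L(\lambda)$. Thus $K=H_0-E_0$ satisfies

$$
K\ge0,\qquad\|P_xe^{-\tau K}P_x\|\le\tfrac12z_L(\tau),\qquad\lambda P_x\le K+\gamma_L(\lambda).
\tag{10}
$$

We now treat a single hole. For a pure state $\psi$ we have $\hat c^\dagger_{x\sigma}\psi=\psi_x\otimes|\sigma\rangle_x$, where $\psi_x$ does not depend on $\sigma$ and $\sum_x\|\psi_x\|^2=1$. Hence, for $X\ge0$,

$$
\tfrac12\sum_{x\sigma}\langle\hat c_{x\sigma}X\hat c^\dagger_{x\sigma}\rangle=\sum_x\langle\psi_x|\tfrac12{\rm Tr}_xX|\psi_x\rangle\le\max_x\|P_xXP_x\| .
\tag{11}
$$

Mixed states follow by averaging. Taking $X=e^{-\tau K}$ and using $W(\omega)\le e^{\tau\omega}G(\tau)$ proves (A).

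If $\Pi$ projects onto $K\le\omega$, the last inequality in (10) gives

$$
\|P_x\Pi P_x\|=\|\Pi P_x\Pi\|\le[\omega+\gamma_L(\lambda)]/\lambda .
$$

By (11) this bounds $W(\omega)$. For later use, note that $e^{-\tau K}\le\Pi+e^{-\tau\omega}$, so any $K$ obeying (10) also obeys

$$
\|P_xe^{-\tau K}P_x\|\le\Gamma_L(\tau)\equiv\min\Big\{\frac{z_L(\tau)}2,\ \inf_{\omega,\lambda>0}\Big[\frac{\omega+\gamma_L(\lambda)}\lambda+e^{-\tau\omega}\Big]\Big\}\le1 .
\tag{12}
$$

The bound in (B) is thereby reduced to

$$
\limsup_{\lambda\to0}\gamma(\lambda)/\lambda\le f .
\tag{13}
$$

To prove (13) we show that the auxiliary spins can be copied at negligible cost in energy, so that they act only as classical fields. Choose a sequence $\lambda\to0$, $L\to\infty$ along which $\gamma_L(\lambda)/\lambda$ tends to the left side of (13). The symbol $o(1)$ refers to this sequence.

Let $\varrho$ be the equal mixture of the ground states of $H_0-\lambda\sum_yP_y$. It has all the lattice symmetries. With $F=\langle P_y\rangle$ and $\epsilon=\langle H_0-E_0\rangle/N\ge0$, we have $0\le\gamma_L=\lambda F-\epsilon$. So $\gamma_L/\lambda\le F$ and $\epsilon\le\lambda$, and every bond has energy $e_0/2+o(1)$. It suffices to show $\limsup F\le f$.

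Split the physical spins into two half-tori $\mathcal A$ and $\mathcal B$. Let $\mathcal R$ consist of all auxiliary spins together with a system that purifies $\varrho$. Fix one of the two cuts, and label its $L$ bonds by $x\in\mathcal A$, $y\in\mathcal B$. Let $g=1$ on the two columns next to this cut, and let $g$ fall linearly to zero over a fixed number $\ell$ of columns on each side. The sum of $g_ig_j$ over all bonds is $2\sum_ig_i^2-L/\ell$. Therefore any state whose bonds in this strip have energy $e_0/2+o(1)$, uniformly, satisfies

$$
\langle H_g\rangle-e_L\sum_ig_i^2=L\Big[\frac{|e_0|}{2\ell}+o(1)\Big].
\tag{14}
$$

We compare $\varrho$ with folded states, a device from [9]. (Related mirror relations for frustration-free models appear in [10].) For Hermitian operators on $\mathcal A$ put

$$
(X,Y)_{\mathcal A}={\rm Tr}\,\varrho_{\mathcal A}^{1/2}X\varrho_{\mathcal A}^{1/2}Y ,
$$

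and likewise for $\mathcal B$. Let $\Phi_{\mathcal A}$ be the canonical purification of $\varrho_{\mathcal A}$ in which $\mathcal B$ is the time-reversed mirror image of $\mathcal A$. Define $\Phi_{\mathcal B}$ similarly. In $\Phi_{\mathcal A}$ one has $\langle XS^a_y\rangle=-(X,S^a_x)_{\mathcal A}$ for all $X$ on $\mathcal A$.

In the actual state, the Schmidt decomposition between $\mathcal A$ and $\mathcal{BR}$ gives Hermitian operators $T^a$ with

$$
\langle XS^a_y\rangle=-(X,T^a)_{\mathcal A},\qquad
(T^a,T^a)_{\mathcal A}={\rm Tr}\,\varrho_{\mathcal{BR}}^{1/2}S^a_y\varrho_{\mathcal{BR}}^{1/2}S^a_y\le(S^a_y,S^a_y)_{\mathcal B}.
$$

The inequality follows from the concavity of ${\rm Tr}\,\varrho^{1/2}X\varrho^{1/2}X$ in $\varrho$ [11], on averaging over unitaries on $\mathcal R$. Consequently

$$
\tfrac12\sum_a(T^a-S^a_x,\,T^a-S^a_x)_{\mathcal A}\le D\equiv\langle\mathbf S_x\cdot\mathbf S_y\rangle+\tfrac12\sum_a\big[(S^a_x,S^a_x)_{\mathcal A}+(S^a_y,S^a_y)_{\mathcal B}\big].
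\tag{15}
$$

Adding up the bonds gives

$$
\langle H_g\rangle_\varrho=\tfrac12\langle H_g\rangle_{\Phi_{\mathcal A}}+\tfrac12\langle H_g\rangle_{\Phi_{\mathcal B}}+JLD .
$$

Both folded energies are at least $e_L\sum g_i^2$ by (9). Then (14) gives $JD\le|e_0|/2\ell+o(1)$. Since $D$ does not depend on $\ell$, we conclude that $D\to0$.

For $\|X\|\le1$ one has $(X,X)_{\mathcal A}\le1$. By (15), the values of $\langle XS_y^a\rangle$ in $\varrho$ and in $\Phi_{\mathcal A}$ then differ by at most $\sqrt{2D}$. The two states agree on $\mathcal A$, so their restrictions to $\mathcal A\cup\{y\}$ differ by $o(1)$ in trace norm.

The conditional von Neumann entropy $\mathcal S(y|\mathcal A)$ is continuous in trace norm, with a modulus that depends only on the dimension of $y$ [12]. In $\Phi_{\mathcal A}$, purity and mirror symmetry give $\mathcal S(y|\mathcal A)=-\mathcal S(x|\mathcal A\setminus x)$. Hence, in $\varrho$,

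$$
\mathcal S(y|\mathcal A)+\mathcal S(x|\mathcal A\setminus x)=o(1),\qquad
\mathcal S(x|\mathcal B)+\mathcal S(y|\mathcal B\setminus y)=o(1),
$$

where the second relation follows by exchanging the halves. Because the state on $\mathcal{ABR}$ is pure, the conditional mutual informations are

$$
I(x:\mathcal R|\mathcal B)=\mathcal S(x|\mathcal B)+\mathcal S(x|\mathcal A\setminus x),\qquad
I(y:\mathcal R|\mathcal A)=\mathcal S(y|\mathcal A)+\mathcal S(y|\mathcal B\setminus y).
$$

Both are nonnegative and their sum is $o(1)$. So $I(x:\mathcal R|\mathcal B)\to0$, uniformly along the cut.

We now use the recovery theorem of Sutter, Fawzi and Renner [13]. It provides a channel $\mathcal E$ from $\mathcal B$ to $\mathcal{BR}$, depending only on $\varrho_{\mathcal{BR}}$, such that for every $x$ the fidelity between $\mathcal E(\varrho_{x\mathcal B})$ and $\varrho_{x\mathcal{BR}}$ is at least $2^{-I(x:\mathcal R|\mathcal B)/2}$. Following the iteration of Li and Winter [14], discard $\mathcal R$ and apply $\mathcal E$ to $\mathcal B$ a fixed number $r$ of times. This produces a state on $\mathcal{AB}\mathcal R_1\cdots\mathcal R_r$.

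Its restriction to $\mathcal A$ is unchanged. Channels contract the trace norm, so by induction its restrictions to $x\mathcal B$ and to each $x\mathcal R_i$ are within $o(1)$ of $\varrho_{x\mathcal B}$ and $\varrho_{x\mathcal R}$. The new state therefore still obeys (14). Moreover, the sum $\mathbf M_x$ of the $r$ copies of $\mathbf R_x$ satisfies

$$
\langle\mathbf S_x\cdot\mathbf M_x\rangle=-r(F-\tfrac14)+o(1).
$$

In a multiplet of spin $j\le r/2$, coherent states represent $\mathbf M_x$ as an average of classical vectors of length $j+1$, with positive operator weights that sum to the identity [15]. Summing over the $L$ sites $x$ along the cut, (9) then gives, for $b>0$,

$$
H_g+\frac br\sum_x\mathbf S_x\cdot\mathbf M_x\ge e_L\sum_ig_i^2-L\,\varphi_L\Big(\frac b2+\frac br\Big).
$$

Taking the expectation in the new state yields

$$
\limsup F\le\frac14+\frac1b\Big[\varphi\Big(\frac b2+\frac br\Big)+\frac{|e_0|}{2\ell}\Big].
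$$

Letting $\ell,r\to\infty$ and then $b\to0$ proves (13).

It remains to check that $m<\frac12$. For two spins and any real $\xi$,

$$
\mathbf S_x\cdot\mathbf S_y-\xi(S^z_x-S^z_y)\ge-\tfrac14-(\tfrac14+\xi^2)^{1/2}.
$$

Average this over bonds in the ground state with a vanishing staggered field, and optimize $\xi$. The result is $(2m)^2+(|e_0|/J-\frac12)^2\le1$. Since $e_0<-J/2$ (see e.g. [6]), this completes (B).

We turn to finite doping and first prove (D). Let $H_t$ be the hopping term, $H_S=J\sum\mathbf S_x\cdot\mathbf S_y$, and $N_{hh}$ the number of bonds joining two holes. Let $K_x$ collect the terms of $K$ that contain site $x$. Then $\sum_\sigma\hat c_{x\sigma}K_x\hat c^\dagger_{x\sigma}=0$, because hopping changes the occupation of $x$, the exchange is traceless, and $p_x$ vanishes on an occupied site. Thus

$$
\sum_\sigma\hat c_{x\sigma}K\hat c^\dagger_{x\sigma}=2p_x(K-K_x),\qquad
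\sum_xp_xK_x=H_t-\tfrac J2N_{hh}-\mu N_h .
$$

Using $K\rho=0$ we find

$$
n\int\omega\,d\nu=\langle H_S\rangle+\tfrac J4\langle N_{hh}\rangle-\langle H-\mu N_h\rangle .
$$

The undoped ground state is a trial state for $H-\mu N_h$, so $\langle H-\mu N_h\rangle\le E_0$. Equation (9) with $g_x=1-p_x$ gives $\langle H_S\rangle\ge E_0+n|e_L|$. This proves (7).

From now on $\delta\le\frac12$, and $C$ denotes constants that depend only on $t$ and $J$. The bound $H\ge E_0-CN_h$ implies $\mu\ge-C$. The inequality $0\le\sum_{x\sigma}\langle\hat c^\dagger_{x\sigma}[K,\hat c_{x\sigma}]\rangle\le CN-\mu(N-n)$ implies $\mu\le C$. Hence

$$
\langle H-\mu N_h\rangle_\rho\le E_0,\qquad H-\mu N_h\ge E_0-C\delta N .
\tag{16}
$$

The commutator $[K,\hat c^\dagger_{x\sigma}]$ is bounded, and it annihilates states with no hole on or next to $x$. So $\int\omega^2d\nu\le C$. With (7), the Schwarz inequality shows that a fraction of the weight, bounded below independently of $\delta$ and $L$, lies above $|e_L|/2$.

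For (C) the obstacle is that hopping destroys reflection positivity. We restore it by confining the holes to cells. Fix $\tau$, and take cells whose side $\ell$ is a power of two. Let $n_c$ count the holes in cell $c$, and let $h_c$ be the part of $H-\mu N_h$ inside it. Let $c^\circ$ be the set of its sites at distance greater than $\sqrt\ell$ from other cells. Define

$$
a_{x\sigma}(u)=e^{-iuh_c}\hat c^\dagger_{x\sigma}e^{iuh_c},\qquad
O_c=\int\frac{\tau\,du}{\pi(u^2+\tau^2)}\ {\rm Re}\,\tfrac12\sum_{x\in c^\circ,\sigma}\hat c_{x\sigma}a_{x\sigma}(u),
$$

where Re denotes the Hermitian part. The kernel is a probability density with Fourier transform $e^{-\tau|\omega|}$. The operator $O_c$ conserves $n_c$ and is invariant under reflection and time reversal. It obeys $-n_c\le O_c\le n_c$, by the Schwarz inequality and $\sum_{x\in c,\sigma}\hat c_{x\sigma}\hat c^\dagger_{x\sigma}=2n_c$.

Let $O'_c$ be the part of $O_c$ with $n_c=1$. For $\theta\ge0$ put

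$$
K^\theta=H^{\rm cut}-E_0-\mu N_h-\theta\sum_cO'_c ,
$$

where $H^{\rm cut}$ is $H$ without the hopping between cells. Order the fermions cell by cell. Then, in each sector of fixed $\{n_c\}$, $K^\theta$ has the form required for (8).

We first check that $O_c$ measures the IPES spectrum. Let $(\tilde K,\tilde\rho)$ be either $(K,\rho)$, or $K^\theta$ together with one of its eigenstates having one hole in every cell. Let $\tilde E$ be the energy of $\tilde\rho$. We claim that

$$
\Big|\langle O_c\rangle-\tfrac12\sum_{x\in c^\circ,\sigma}\langle\hat c_{x\sigma}e^{-\tau|\tilde K-\tilde E|}\hat c^\dagger_{x\sigma}\rangle\Big|\le\eta\,\langle n_c\rangle ,
\tag{17}
$$

where $\eta$ does not depend on $L$ or $\delta$, and tends to zero as $\ell\to\infty$ and $\theta\to0$.

Since $\tilde\rho$ is stationary, Duhamel's formula bounds the Hilbert–Schmidt norm of $[e^{-iu\tilde K}\hat c^\dagger_{x\sigma}e^{iu\tilde K}-a_{x\sigma}(u)]\tilde\rho^{1/2}$ by the time integral of the norm of $[\tilde K-h_c,a_{x\sigma}(u')]\tilde\rho^{1/2}$. Terms of $\tilde K$ outside $c$ commute with $a_{x\sigma}$, which leaves two contributions.

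The first comes from the bonds leaving $c$. By the Lieb–Robinson bound [16], their commutator with $a_{x\sigma}(u')$ has norm at most $C\ell e^{C|u'|-\sqrt\ell}$. It also annihilates states with no hole in or next to $c$, and the probability of having such a hole is at most $C\langle n_c\rangle$.

The second occurs only for $K^\theta$ and comes from $\theta O'_c$. Here $O'_ca_{x\sigma}\tilde\rho^{1/2}=0$ and $\frac12\sum_{x\sigma}\|a_{x\sigma}O'_c\tilde\rho^{1/2}\|_2^2\le1$.

By the Schwarz inequality in $(x,\sigma)$, the error at time $u$ is thus at most

$$
\langle n_c\rangle\,\min\big\{2,\ |u|\,(C\ell^2e^{C|u|-\sqrt\ell}+\theta)\big\}.
$$

Integrating against the kernel gives (17), and $\eta\to0$ by dominated convergence.

Apply (17) to $\rho$ and sum over cells. Let $\kappa_\ell$ be the expected fraction of holes that share their cell with another hole. Cells with $n_c\ge2$ contribute at most $\kappa_\ell$ to $G$. By translation invariance, the sites outside the $c^\circ$ contribute at most $4/\sqrt\ell$. Therefore

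$$
G(\tau)\le\kappa_\ell+G_1+\eta+\frac4{\sqrt\ell},\qquad G_1=\frac1n\sum_c\langle O'_c\rangle_\rho .
\tag{18}
$$

To bound $G_1$, let $N_cv_q(\theta)$ be the lowest eigenvalue of $K^\theta$ with $q$ holes in every cell. Then $v_0=0$, only $v_1$ depends on $\theta$, and (8) gives $K^\theta\ge\sum_cv_{n_c}(\theta)$. The deleted hopping has zero expectation when all $n_c$ are fixed, so (16) gives $v_q(0)\ge-C\delta\ell^2$.

In $\rho$, each of the $2N/\ell$ deleted hopping terms has expectation at most $2|t|\delta$ in modulus. Hence $\langle K^0\rangle_\rho\le Cn/\ell$ by (16). On average there are $(1-\kappa_\ell)n$ cells with one hole and at most $n$ cells with more. It follows that

$$
\theta G_1\le-(1-\kappa_\ell)\,v_1(\theta)+C(\ell^{-1}+\delta\ell^2).
\tag{19}
$$

If $v_1(\theta)>0$, we drop the first term on the right. Otherwise let $\tilde\rho$ be a ground state of $K^\theta$ with one hole per cell, and let $\bar O$ be the average over cells of $\langle O_c\rangle_{\tilde\rho}$. Using $\tilde\rho$ as a trial state for $K^0$ gives

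$$
-v_1(\theta)\le\theta\bar O+C\delta\ell^2 .
$$

Adding an electron to $\tilde\rho$ at $x\in c$ leaves $c$ without holes. In that final sector set $K'=K^\theta-(N_c-1)v_1(\theta)$, and apply (8) with $Q_c=P_x$, or with $-\lambda P_x$ added to $h_c$. Each of the other cells contributes the energy $v_1(\theta)$, which has been subtracted. Cell $c$ tiles to an undoped lattice with $N_c$ marked sites. Applying (8) again, now site by site, gives a factor $z_L/2$, or an energy $-\gamma_L(\lambda)$, per marked site. Thus $K'$ obeys all three inequalities in (10), and hence (12).

Since $K^\theta-\tilde E=K'-v_1(\theta)\ge K'$, the argument of (11) together with (17) gives $\bar O\le\Gamma_L(\tau)+\eta$. In either case, (18) and (19) combine to

$$
G(\tau)\le\kappa_\ell+(1-\kappa_\ell)\Gamma_L(\tau)+2\eta+\frac4{\sqrt\ell}+\frac C\theta(\ell^{-1}+\delta\ell^2).
\tag{20}
$$

Take the upper limit along the sequence of ground states, so that $\limsup\kappa_\ell\le\kappa$. Then let $\ell\to\infty$, and finally $\theta\to0$. We obtain $\limsup G\le\kappa+(1-\kappa)\Gamma$, where $\Gamma$ is (12) formed with $z$ and $\gamma$. By construction $\Gamma\le z/2$, and by (13), $\limsup_{\tau\to\infty}\Gamma(\tau)\le f$. With $W(\omega)\le e^{\tau\omega}G(\tau)$, this proves (C).

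To see the size of these bounds we insert published values, which play no role in the proofs. Monte Carlo calculations give $m\approx0.307$ and $e_0\approx-0.669J$ [17]. Then $f\approx0.40$, so at least 59% of the one-hole weight stays at nonzero energy in the infinite system. The pocket, its shadow and all other zero-energy features together carry at most $\frac12+m\approx0.81$ of the total weight 2 per hole. At every doping the mean IPES energy is at least about $0.67J$.

The spin-wave free energy [18] gives $\ln z\approx\zeta(3)/\pi c^2\tau^2$, with velocity $c\approx1.66J$. This turns (4) into the low-energy estimate $W(\omega)\lesssim\frac12\exp[0.98\,(\omega/J)^{2/3}]$.

Statements (A) and (B) never use the motion of the hole, so they also hold with longer-range hopping or three-site terms. In this generality the constant $f$ is optimal, provided that, as usually assumed, there are states $\Omega$ with vanishing excitation energy and $\langle S^z_x\rangle\to m$. For the one-hole state proportional to $\hat c_{x\uparrow}\Omega$, the fraction of weight going into $\Omega$ tends to $\frac12(\frac12+m)=f$. A strongly dressed hole should lie well below this value.

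The results have limits. They do not show that the pocket weight is nonzero, and they do not decide between a gapped [2] and a gapless [3] onset of the shake-off bands. The constant $c_0$ is not evaluated. If all holes pair or phase separate, then $\kappa=1$ and (C) gives nothing. Only (D), and the positive fraction of weight derived from it, then remain.

In summary, the entropy and the order parameter of the parent antiferromagnet limit how much IPES weight can sit near the Fermi energy. For one hole, and for dilute holes that do not cluster, shake-off processes of finite energy carry more than half of the weight on the infinite lattice at every $J/t$. At any doping, the mean energy of the added electron stays at least $|e_0|$ above the chemical potential.

---

[1] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).

[2] R. Eder and Y. Ohta, Phys. Rev. B **54**, 3576 (1996); cond-mat/9508114.

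[3] M. Kohno, *States induced in the single-particle spectrum by doping a Mott insulator*, arXiv:1507.04828.

[4] M. Brunner, F. F. Assaad and A. Muramatsu, Phys. Rev. B **62**, 15480 (2000).

[5] K. K. Nielsen, M. Zwierlein and G. M. Bruun, *Dual spectroscopy of quantum simulated Fermi-Hubbard systems*, arXiv:2503.03477.

[6] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[7] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[8] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] Z. Liu and Z. Zhao, arXiv:2510.20662; P. Naaijkens, D. Penneys and D. Wallick, arXiv:2605.10693.

[11] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); E. H. Lieb, Adv. Math. **11**, 267 (1973).

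[12] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).

[13] D. Sutter, O. Fawzi and R. Renner, *Universal recovery map for approximate Markov chains*, arXiv:1504.07251, Theorem 2.1.

[14] K. Li and A. Winter, Found. Phys. **48**, 910 (2018).

[15] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[17] A. W. Sandvik, arXiv:2601.20189.

[18] P. Hasenfratz and F. Niedermayer, Z. Phys. B **92**, 91 (1993).
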